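# Feedback optimization without the rank condition: exact convergence and sharp tracking exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombino, Dall'Anese and Bernstein showed that a primal–dual controller steers a stable linear plant to the solution of a time-varying convex program, provided the steady-state gain to the constrained outputs has full row rank. We remove this hypothesis without changing the controller. Below an explicit time-scale threshold, independent of the constraints, the closed loop is nonexpansive in a quadratic norm. For constant data it converges globally to an exact optimizer, with KKT residual $O(1/t)$. For data moving at speed $\sigma$, under a uniform Slater-type condition, the asymptotic residual is $O(\sigma^{1/2})$. The distance to the optimizer is $O(\sigma^{1/4})$ in general and $O(\sigma^{1/2})$ for polyhedral constraints. These exponents are sharp for every plant whose gain is nonzero and rank deficient.

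## 1. Setting

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the induced matrix norm. The plant is

$$\varepsilon\dot x=Ax+Bu+B_ww(t),\qquad y_i=C_ix+F_iu+D_iw(t)\quad(i=1,2),$$

with $A$ Hurwitz. After rescaling time, $\varepsilon>0$ is the controller gain. The setting of [1] is $F_i=0$. Put

$$N=A^{-1}B,\qquad \Pi_i=F_i-C_iN,\qquad \Pi=\Pi_2,\qquad d_i(t)=(D_i-C_iA^{-1}B_w)w(t).$$

The steady-state problem is

$$\min_u\ \Phi_t(u)+g_t(\Pi u+d_2(t)),\qquad \Phi_t(u)=f_t(u)+h_t(\Pi_1u+d_1(t)).\tag{P}$$

As in [1], $f_t$ is $m$-strongly convex with $L_f$-Lipschitz gradient, $h_t$ is convex with $L_h$-Lipschitz gradient, and $g_t$ is proper, closed and convex. Set $L=L_f+L_h\|\Pi_1\|^2$.

Fix any $\mu>0$. The controller of [1], based on the proximal augmented Lagrangian of [2], is

$$\dot u=-\nabla f_t(u)-\Pi_1^\top\nabla h_t(y_1)-\Pi^\top\nu,\qquad \dot\lambda=y_2-p,$$

where

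$$p=\operatorname{prox}_{\mu g_t}(y_2+\mu\lambda),\qquad \nu=\lambda+(y_2-p)/\mu\in\partial g_t(p).$$

With $z=(x,u,\lambda)$ and $E=\operatorname{diag}(\varepsilon I,I,I)$, write the closed loop as

$$E\dot z=G_t(z),\qquad G_t=(G_t^x,G_t^u,G_t^\lambda).$$

The map $G_t$ is the **KKT residual**. It does not depend on $\varepsilon$, and it bounds the constraint violation:

$$\operatorname{dist}(y_2,\operatorname{dom}g_t)\le|G_t(z)|.$$

Its zero set $Z_t$ is closed and convex. It consists of the triples $(x_t^*,u_t^*,\lambda^*)$ in which $u_t^*$ solves (P), $x_t^*$ is the corresponding steady state, and $\lambda^*$ is any Lagrange multiplier. Define

$$\operatorname{err}(t)=|x(t)-x_t^*|+|u(t)-u_t^*|.$$

We assume that $t\mapsto G_t(z)$ is measurable and locally bounded. Since $G_t$ is globally Lipschitz, uniformly in $t$, solutions are unique and exist for all $t\ge0$.

The letters $c,C$ denote positive **structural constants**, which may change from line to line. They depend only on the plant matrices and $m,L_f,L_h,\mu$. They never depend on $\varepsilon$, $g_t$ or the initial state.

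## 2. Previous results

**With plant dynamics.** Theorems 1 and 2 of [1] assume $\Pi\Pi^\top\succ0$ and $\mu\ge\max\{L_f-m,L_h\}$. For an unspecified small $\varepsilon$, they give exponential tracking with asymptotic error $O(\sup|\dot z^*|)$. The rank condition forbids having more constrained outputs than inputs, and it fails for the line limits in the power-system example of [1]. For that case, [1, Theorem 3] regularizes the dual dynamics and tracks a biased point. The role of the rank condition is left there as future work.

Bianchin, Cortés, Poveda and Dall'Anese [3] give an explicit threshold for output inequality constraints, also using dual regularization. With regularization weight $\gamma$, their bias bound is $|\lambda^*|\sqrt{\gamma/(2m)}$, and their threshold vanishes as $\gamma\to0$. Simpson-Porco [4] gives low-gain designs for equality constraints.

Carnevale et al. [5] prove a discrete-time time-scale separation theorem for noncontractive reduced dynamics. It requires a linear error bound (metric subregularity) on the whole invariant set, and its threshold degenerates with the constant in that bound. General convex constraints have no such error bound.

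**Without plant dynamics.** Under full row rank, the flow is exponentially stable [2, 6] and contracting, with tracking error linear in the speed of the data [7]. For constant data, asymptotic convergence needs no rank condition [2, 8]. For a closely related flow, Ozaslan, Patrinos and Jovanović [8] prove semiglobal exponential stability when $g$ is polyhedral. They also show that global exponential stability can fail without a range condition. The recent tracking bounds of Vaquero and Cortés [9] for inequality constraints again use regularization.

**What is new.** To my knowledge, the following were not known.

1. The unregularized controller converges globally and exactly with a dynamic plant, for arbitrary $\Pi$ and arbitrary convex $g$, under one explicit threshold.
2. It satisfies pointwise tracking bounds without any rank or error-bound hypothesis.
3. The exponents in these bounds are optimal.

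Items 2 and 3 appear to be new even for static plants ($C_1=C_2=0$).

## 3. Results

Let $X\succ0$ solve $A^\top X+XA=-2I$. Put $K=C_2A^{-1}$, $\kappa=\|\Pi\|$, $k_1=L_h\|\Pi_1\|\|C_1\|$, and

$$\ell=L+\frac{\kappa^2}{\mu}+\kappa\sqrt{\frac\mu m},\qquad k=1+\sqrt{\frac2m}\,k_1+\sqrt{\frac2\mu}\,\big(\|C_2\|+\mu\|K\|\big).$$

**Throughout, we assume**

$$0<\varepsilon\le\varepsilon_0:=\frac1{\max\big\{1,\ 12\sqrt{\mu/m}\,\|KN\|,\ 48k\sqrt\ell\,\|XN\|\big\}}.\tag{1}$$

This threshold involves neither $g_t$ nor the smallest singular value of $\Pi$.

With $\beta=1/(2\ell)$, $e=x+Nu$ and $\eta=\lambda-\varepsilon Kx$, define

$$|z|_P^2=|u|^2+|\eta|^2+2\beta\langle\Pi u,\eta\rangle+3\varepsilon k^2e^\top Xe.$$

Section 4 shows that this is a norm. Its inner product is written $\langle\cdot,\cdot\rangle_P$.

**Theorem 1 (stability).** There is $\rho\ge0$, which is a positive structural constant when $\Pi$ has full row rank, such that any two solutions satisfy

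$$|z^1(t)-z^2(t)|_P\le \mathrm e^{-\rho t}|z^1(0)-z^2(0)|_P .$$

Whatever the rank, $x^1-x^2\to0$ and $u^1-u^2\to0$. For any locally absolutely continuous selection $z^*(t)\in Z_t$,

$$|z(t)-z^*(t)|_P\le \mathrm e^{-\rho t}|z(0)-z^*(0)|_P+\int_0^t\mathrm e^{-\rho(t-s)}|\dot z^*(s)|_P\,ds .$$

In the full-rank case this recovers the exponential tracking of [1], for every $\mu>0$ and with an explicit threshold.

**Theorem 2 (exact convergence).** Suppose the data are constant and $Z\ne\emptyset$. Then every solution converges to a point of $Z$, and for $t>0$,

$$|G(z(t))|\le \frac{C\operatorname{dist}(z(0),Z)}t,\qquad \operatorname{err}(t)\le \frac{C\operatorname{dist}(z(0),Z)}{\sqrt t}.$$

If $g$ is polyhedral, the convergence is eventually exponential, at a rate independent of $z(0)$.

For moving data we use two hypotheses.

**(H1) Uniform regularity.** There are $r,R_0>0$ such that $|w(t)|\le R_0$ for all $t$. Moreover, for all $t$ and all $|\xi|\le r$, problem (P) with $d_2(t)$ replaced by $d_2(t)+\xi$ has a primal–dual solution of norm at most $R_0$.

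**(H2) Speed $\sigma$.** The signal $w$ is $\sigma$-Lipschitz. For each $v$, the maps $\nabla f_t(v)$, $\nabla h_t(v)$ and $\operatorname{prox}_{\mu g_t}(v)$ are $\sigma(1+|v|)$-Lipschitz in $t$.

Hypothesis (H1) is a uniform Slater–Robinson condition. For example, it holds if $f,h,g$ are fixed and $w$ ranges over a compact set on which $d_2\in\operatorname{int}(\operatorname{dom}g+\operatorname{range}\Pi)$. Indeed, the optimal value is then a finite convex function of $(d_1,d_2)$ near the relevant compact set. Its subgradients $(\nabla h(y_1^*),\lambda^*)$ therefore exist and are bounded nearby. The identity $\nabla f(u^*)=-\Pi_1^\top\nabla h(y_1^*)-\Pi^\top\lambda^*$ then bounds $u^*$. Full row rank makes the interior condition automatic.

**Theorem 3 (tracking).** Assume (H1) and (H2). There is $\Gamma$, depending only on $r$, $R_0$ and structural constants, such that every solution satisfies the following.

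**(a)** For arbitrary $\Pi$ and $g_t$,

$$\limsup_{t\to\infty}|G_t(z(t))|\le\Gamma\sigma^{1/2},\qquad \limsup_{t\to\infty}\operatorname{err}(t)\le\Gamma\sigma^{1/4}.$$

**(b)** Suppose $g_t(y)=\hat g(y,b(t))$ for a fixed polyhedral convex function $\hat g$, as for constraints $My\le b(t)$. Then $\limsup\operatorname{err}(t)\le C_{\hat g}\Gamma\sigma^{1/2}$, where $C_{\hat g}$ depends only on $\hat g$ and structural constants.

**(c)** If $\Pi$ has full row rank, both limits in (a) are at most $\Gamma\sigma$.

The multipliers need not be unique or continuous in time.

**Theorem 4 (sharpness).** Take any plant for which $\Pi\ne0$ does not have full row rank. For all small $\sigma>0$, each of (a) and (b) holds for some data satisfying (H1) and (H2), with $r,R_0$ independent of $\sigma$.

**(a)** The function $g_t$ is the indicator of two linear inequalities whose normals are independent of $t$ and $\sigma$. There is a $C\sigma$-Lipschitz selection $z^*(t)\in Z_t$. Nevertheless, every solution has

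$$\limsup\operatorname{dist}(y_2,\operatorname{dom}g_t)=\sqrt{\sigma/8},\qquad \limsup\operatorname{err}(t)\ge c\sigma^{1/2}.$$

**(b)** Every solution has $\limsup\operatorname{err}(t)\ge c\sigma^{1/4}$.

In addition, for every large $T$ there are constant data and a solution with $\operatorname{dist}(z(0),Z)\le C$ and $|G(z(T))|=1/(2T)$.

So the rank condition is unnecessary for stability and exact convergence. It determines the worst-case order of the tracking error:

| Case | KKT residual | Distance to optimizer |
|---|---|---|
| Full row rank | $O(\sigma)$ | $O(\sigma)$ |
| Rank deficient, fixed polyhedral $\hat g$ | $\sigma^{1/2}$, sharp | $\sigma^{1/2}$, sharp |
| Rank deficient, uniformly over convex $g_t$ | $\sigma^{1/2}$, sharp | $\sigma^{1/4}$, sharp |

## 4. The dissipation inequality

The usual singular perturbation argument produces a term $\langle\lambda,C_2e\rangle$. Absorbing it requires damping in every direction of $\lambda$, which is unavailable without the rank condition. However, $C_2e$ is an exact time derivative, and the coordinate $\eta$ removes this term. This is the forwarding transformation of nonlinear control [10]. The cross term in $|\cdot|_P$ follows Qu and Li [6].

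We first record three properties of $|\cdot|_P$. We have $\ell\ge\kappa$: this is clear if $\mu\ge m$, and otherwise $\ell\ge m+\kappa^2/m\ge2\kappa$. Hence $\beta\kappa\le1/2$. Since $\varepsilon\le1$, it follows that

$$c|z|_P^2\le\varepsilon|x|^2+|u|^2+|\lambda|^2\le C|z|_P^2.\tag{2}$$

For $a=(a_x,a_u,a_\lambda)$, the vector $E^{-1}a$ has coordinates $u=a_u$, $\eta=a_\lambda-Ka_x$ and $\varepsilon e=a_x+\varepsilon Na_u$. Therefore

$$|\langle z,E^{-1}a\rangle_P|\le C|z||a|,\qquad \langle z,E^{-1}(0,0,\xi)\rangle_P=\langle\lambda-\varepsilon Kx+\beta\Pi u,\xi\rangle.\tag{3}$$

**Lemma 5.** For any $t$ and any states $z^1,z^2$, write $z^1-z^2=(x,u,\lambda)$ and $\Delta G=G_t(z^1)-G_t(z^2)$. Then

$$\langle z^1-z^2,E^{-1}\Delta G\rangle_P\le-c\big(|x|^2+|u|^2+|\Pi^\top\lambda|^2+|\Delta G|^2\big).\tag{4}$$

*Proof.* In this proof $y_i,p,\nu,e,\eta$ also denote differences between the two states. A dot denotes differentiation in the direction $E^{-1}\Delta G$. Monotonicity of $\partial g_t$ gives $\langle\nu,p\rangle\ge0$. Set

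$$j=\nu-\eta,\qquad \psi=\Pi^\top\eta,\qquad \omega=C_2e+\varepsilon\mu Kx.$$

We have $\varepsilon\dot x=Ae$, $y_i=\Pi_iu+C_ie$ and $\dot\lambda=y_2-p=\mu(j-\varepsilon Kx)$. Thus

$$\varepsilon\dot e=Ae+\varepsilon N\dot u,\qquad \dot\eta=\Pi u-p=\mu j-\omega.$$

The function $\Psi(v)=f_t(v)+h_t\big(y_1(z^2)+\Pi_1(v-u^2)\big)$ is $m$-strongly convex with $L$-Lipschitz gradient. Put $q=\nabla\Psi(u^1)-\nabla\Psi(u^2)$. Then

$$\dot u=-q-q'-\Pi^\top\nu,\qquad |q'|\le k_1|e|,\qquad \langle u,q\rangle\ge\max\{m|u|^2,\ |q|^2/L\}.$$

Here $q'$ accounts for the term $C_1e$ in the argument of $\nabla h_t$. Define

$$Q_0=\langle u,q\rangle+\mu|j|^2,\qquad Q=Q_0+\beta|\psi|^2.$$

*Controller part.* Using $\eta=\nu-j$ and both formulas for $\dot\eta$,

$$\langle u,\dot u\rangle+\langle\eta,\dot\eta\rangle=-Q_0-\langle\nu,p\rangle-\langle u,q'\rangle+\langle j,\omega\rangle.$$

For the cross term,

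$$\begin{aligned}\frac d{dt}\langle\Pi u,\eta\rangle&=-|\psi|^2-\langle q+\Pi^\top j,\psi\rangle+\mu\langle\Pi u,j\rangle-\langle q',\psi\rangle-\langle\Pi u,\omega\rangle\\&\le-\tfrac12|\psi|^2+\ell Q_0-\langle q',\psi\rangle-\langle\Pi u,\omega\rangle.\end{aligned}$$

The inequality uses

$$|q||\psi|\le\tfrac14|\psi|^2+LQ_0,\qquad \kappa|j||\psi|\le\tfrac14|\psi|^2+\tfrac{\kappa^2}\mu Q_0,\qquad \mu\kappa|u||j|\le\kappa\sqrt{\mu/m}\,Q_0.$$

Hence $V_0=\frac12|u|^2+\frac12|\eta|^2+\beta\langle\Pi u,\eta\rangle$ satisfies

$$\dot V_0\le-\tfrac12Q-\langle u+\beta\psi,q'\rangle+\langle j-\beta\Pi u,\omega\rangle.$$

Since $\beta\le1/m$ and $\beta^2\kappa^2/m\le1/\mu$, Cauchy–Schwarz gives

$$|u+\beta\psi|\le\sqrt{2Q/m},\qquad |j-\beta\Pi u|\le\sqrt{2Q/\mu}.$$

Since $x=e-Nu$,

$$|\omega|\le(\|C_2\|+\mu\|K\|)|e|+\varepsilon\mu\|KN\|\sqrt{Q/m}.$$

By (1), $\varepsilon\sqrt{2\mu/m}\,\|KN\|\le1/8$. Therefore

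$$\dot V_0\le-\tfrac38Q+k\sqrt Q\,|e|\le-\tfrac14Q+2k^2|e|^2.$$

*Plant part.* Put $W=Q+k^2|e|^2$. Cauchy–Schwarz and $k_1\le k\sqrt\ell$ give

$$|\dot u|\le|q|+|\psi|+\kappa|j|+k_1|e|\le\sqrt{3\ell Q}+\sqrt\ell\,k|e|\le2\sqrt{\ell W}.$$

For $V_1=\frac32\varepsilon k^2e^\top Xe$, condition (1) then yields

$$\dot V_1=-3k^2|e|^2+3\varepsilon k^2e^\top XN\dot u\le-3k^2|e|^2+6\varepsilon k\sqrt\ell\,\|XN\|W\le-3k^2|e|^2+\tfrac18W.$$

The left side of (4) equals $\dot V_0+\dot V_1$, so it is at most $-W/8$.

Finally, each of $u,e,j,\psi,\dot u$ has norm at most $C\sqrt W$. The same then holds for $x=e-Nu$, for $\Pi^\top\lambda=\psi+\varepsilon\Pi^\top Kx$, and for $\Delta G=(Ae,\dot u,\mu(j-\varepsilon Kx))$. ∎

Taking $z^2=z^*\in Z_t$ in (4) and using (3), we obtain

$$|x-x^*|^2+|u-u^*|^2+|\Pi^\top(\lambda-\lambda^*)|^2\le C|z-z^*|\,|G_t(z)|.\tag{5}$$

**Proof of Theorem 1.** The right side of (4) is nonpositive. If $\Pi$ has full row rank, (2) shows that it is at most $-\rho|z^1-z^2|_P^2$ for a structural $\rho>0$. Otherwise take $\rho=0$. This proves the first claim, and also gives

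$$\tfrac12\tfrac d{dt}|z-z^*|_P^2\le-\rho|z-z^*|_P^2+|z-z^*|_P|\dot z^*|_P.$$

The tracking bound follows by the comparison lemma.

Integrating (4) shows that $x^1-x^2$ and $u^1-u^2$ are square integrable. Their derivatives are bounded, because $z^1-z^2$ is bounded and $G_t$ is uniformly Lipschitz. By Barbalat's lemma they tend to zero. ∎

## 5. The residual estimate

We will use the following consequence of variation of constants:

$$\varepsilon\dot v=Av+a(t)\quad\Longrightarrow\quad|v(t)|\le C\mathrm e^{-ct/\varepsilon}|v(0)|+C\operatorname*{ess\,sup}_{s\le t}|a(s)|.\tag{6}$$

**Proposition 6.** Let $\mathcal B$ be a closed ball of radius $R$ that contains $z(t)$ and meets $Z_t$ for all $t\ge0$. Suppose $|G_t(\zeta)-G_s(\zeta)|\le\sigma|t-s|$ for all $\zeta\in\mathcal B$ and $s,t\ge0$. Then

$$|G_t(z(t))|\le C\Big(\frac Rt+\sqrt{R\sigma}\Big)\qquad(t>0).$$

For $\sigma=0$ this is an analogue of Brézis's $1/t$ estimate for convex gradient flows [11], although our system is not a gradient flow. Lemma 5 will control $\dot x$ and $\dot u$. The increase of the Lagrangian will control $\dot\lambda$.

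*Proof.* We may assume $R>0$. By the hypotheses, $\dot z=E^{-1}G_t(z)$ is locally Lipschitz. Put

$$\varrho(t)=\big(|\dot z(t)|_P^2+\sigma^2\big)^{1/2}.$$

By (2), $|G_t(z(t))|=|E\dot z|\le C\varrho$.

*Step 1: crude bounds.* The map $G_t$ is Lipschitz and vanishes somewhere in $\mathcal B$, so

$$|G_t(z(t))|\le CR.\tag{7}$$

In particular $|\dot u|+|\dot\lambda|\le CR$ and $|\dot x(0)|\le CR/\varepsilon$. The signal $B_ww$ is $\sigma$-Lipschitz. Apply (6) to $v=\dot x$, noting that $\varepsilon^{-1}\mathrm e^{-ct/\varepsilon}\le C$ for $t\ge1$. This gives

$$\varrho(t)\le C(R+\sigma)\qquad(t\ge1).\tag{8}$$

*Step 2: the velocity grows slowly.* Apply (4) at time $t$ to the states $z(t+s)$ and $z(t)$. Replacing $G_t(z(t+s))$ by $G_{t+s}(z(t+s))$ changes the left side by at most $C\sigma s|z(t+s)-z(t)|$, by (3). Divide by $s^2$ and let $s\downarrow0$. For almost every $t$,

$$\tfrac12\tfrac d{dt}|\dot z|_P^2\le-c\big(|\dot x|^2+|\dot u|^2+|\Pi^\top\dot\lambda|^2\big)+C\sigma|\dot z|.\tag{9}$$

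Now use $|\dot z|\le|\dot x|+C\varrho$, Young's inequality on $\sigma|\dot x|$, and $\sigma\le\varrho$. We get

$$\tfrac d{dt}\varrho^2\le-c\big(|\dot x|^2+|\dot u|^2\big)+C\sigma\varrho.\tag{10}$$

In particular,

$$\varrho(t)\le\varrho(s)+C\sigma(t-s)\qquad(s\le t).\tag{11}$$

Fix a window $J=[\tau,\tau+T]$ with $T\ge1$, and put $H=\varrho(\tau)+\sigma T$. By (11), $\varrho\le CH$ on $J$. Integrating (10) gives

$$\int_J\big(|\dot x|^2+|\dot u|^2\big)\le CH^2.\tag{12}$$

*Step 3: the dual velocity.* Freeze the data at time $\tau$. Let $M_{\mu g_\tau}$ be the Moreau envelope, and set

$$\mathcal L(u,\lambda)=\Phi_\tau(u)+M_{\mu g_\tau}(\Pi u+d_2(\tau)+\mu\lambda)-\tfrac\mu2|\lambda|^2.$$

This function is $C^1$ and convex in $u$. It is concave in $\lambda$ because $\nabla M_{\mu g_\tau}$ is $1/\mu$-Lipschitz. With $x^\circ=-A^{-1}(Bu+B_ww(\tau))$,

$$G_\tau(x^\circ,u,\lambda)=(0,-\nabla_u\mathcal L,\nabla_\lambda\mathcal L),\qquad x-x^\circ=A^{-1}G^x_\tau(z).$$

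On $J$ we have $|G_\tau(z(t))-E\dot z(t)|\le\sigma T$. Consequently

$$|\dot u+\nabla_u\mathcal L|+|\dot\lambda-\nabla_\lambda\mathcal L|\le C(\varepsilon|\dot x|+\sigma T).$$

It follows that, along the solution on $J$,

$$|\nabla\mathcal L|\le CH,\qquad \tfrac d{dt}\mathcal L\ge\tfrac12|\dot\lambda|^2-C\big(|\dot x|^2+|\dot u|^2+\sigma^2T^2\big).\tag{13}$$

Choose $z^*\in Z_\tau\cap\mathcal B$. Then $(u^*,\lambda^*)$ is a saddle point of $\mathcal L$. Call its value $\mathcal L^*$. Convexity and concavity give

$$\mathcal L(u,\lambda)-\mathcal L^*\le\mathcal L(u,\lambda)-\mathcal L(u^*,\lambda)\le\langle\nabla_u\mathcal L(u,\lambda),u-u^*\rangle,$$

$$\mathcal L^*-\mathcal L(u,\lambda)\le\mathcal L(u,\lambda^*)-\mathcal L(u,\lambda)\le\langle\nabla_\lambda\mathcal L(u,\lambda),\lambda^*-\lambda\rangle.$$

Thus $|\mathcal L-\mathcal L^*|\le CRH$ on $J$. Integrating (13) bounds $\int_J|\dot\lambda|^2$. Together with (12), this yields

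$$\int_J\varrho^2\le C\big(H^2+RH+\sigma^2T^3\big).$$

*Step 4: a recursion.* At some point of $J$, $\varrho^2$ is at most its mean over $J$. By (11),

$$\varrho(\tau+T)\le C\Big(\frac H{\sqrt T}+\sqrt{\frac{RH}T}+\sigma T\Big).$$

Choose a structural $T_0\ge1$ with $C/\sqrt{T_0}\le1/8$, and use $C\sqrt{RH/T}\le H/8+2C^2R/T$. For a structural $C'$ we obtain

$$\varrho(\tau+T)\le\tfrac14\varrho(\tau)+C'\Big(\frac RT+\sigma T\Big)\qquad(\tau\ge0,\ T\ge T_0).\tag{14}$$

*Step 5: solving the recursion.* Let $\varphi(t)=R/t+\sqrt{R\sigma}$. If $t\le T_0$ or $\sigma>R/T_0^2$, the proposition follows from (7). So assume $\sigma\le R/T_0^2$. By (8), $\varrho\le C''\varphi$ on $[T_0,2T_0]$ for a structural $C''$.

For $t\ge2T_0$ take $T=\min\{t/2,\sqrt{R/\sigma}\}$, with $T=t/2$ if $\sigma=0$. Then

$$T\ge T_0,\qquad t-T\ge T_0,\qquad \varphi(t-T)\le2\varphi(t),\qquad R/T+\sigma T\le2\varphi(t).$$

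For any $t_1\ge T_0$, the finite number $S=\max_{[T_0,t_1]}\varrho/\varphi$ therefore satisfies $S\le\max\{C'',S/2+2C'\}$, by (14). Hence $S\le\max\{C'',4C'\}$, independently of $t_1$. ∎

## 6. Proof of Theorem 2

Let $z^*$ be the point of $Z$ nearest to $z(0)$. Theorem 1 and (2) bound $|u-u^*|+|\lambda-\lambda^*|$ by $C|z(0)-z^*|$. Estimate (6) gives the same bound for $|x-x^*|$. Proposition 6 with $\sigma=0$ now gives the residual bound, and (5) gives the bound on $\operatorname{err}$.

The solution is bounded and $G(z(t))\to0$, so it has a cluster point $z_\infty\in Z$. Since $|z(t)-z_\infty|_P$ is nonincreasing, $z(t)\to z_\infty$.

Now let $g$ be polyhedral, and put $p^*=\Pi u^*+d_2$. Then $\partial g(p)\subseteq\partial g(p^*)$ for $p$ near $p^*$, so $\nu(t)\in\partial g(p^*)$ for large $t$. The multiplier set is the polyhedron

$$\Lambda=\{\nu\in\partial g(p^*):\Pi^\top\nu=\Pi^\top\lambda^*\}.$$

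Hoffman's lemma [12] bounds the distance to a nonempty polyhedron by a constant times the violation of its defining linear constraints. It gives $\operatorname{dist}(\nu,\Lambda)\le C_g|\Pi^\top(\nu-\lambda^*)|$ for $\nu\in\partial g(p^*)$, where $C_g$ depends on the problem but not on the solution. Since $|\nu-\lambda|\le|G(z)|/\mu$, for large $t$ and after enlarging $C_g$,

$$\operatorname{dist}_P(z,Z)\le C_g\big(|x-x^*|+|u-u^*|+|\Pi^\top(\lambda-\lambda^*)|+|G(z)|\big).$$

Apply (4) to $z$ and its $P$-projection onto $Z$. For large $t$ this gives

$$\tfrac d{dt}\operatorname{dist}_P(z,Z)^2\le-cC_g^{-2}\operatorname{dist}_P(z,Z)^2.$$

Finally, nonexpansiveness gives $|z(t)-z_\infty|_P\le2\operatorname{dist}_P(z(t),Z)$. ∎

## 7. Proof of Theorem 3

**Ultimate boundedness.** Fix $t$ and a state $z$. Choose $\xi$ with $|\xi|=r$ and $\langle\xi,\lambda\rangle=r|\lambda|$. Let $(\bar u,\bar\nu)$ be the primal–dual solution provided by (H1), let $\bar x$ be the steady state for $\bar u$ and $w(t)$, and put

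$$\bar z=(\bar x,\bar u,\bar\nu+\xi/\mu).$$

At $\bar z$ we have $p=y_2+\xi$ and $\nu=\bar\nu$. Hence $G_t(\bar z)=(0,0,-\xi)$. Also $|\bar z|\le C(R_0+r)$. With $\Delta G=G_t(z)-G_t(\bar z)$, (3) and (4) give

$$\begin{aligned}\langle z,E^{-1}G_t(z)\rangle_P&=\langle z-\bar z,E^{-1}\Delta G\rangle_P+\langle\bar z,E^{-1}\Delta G\rangle_P+\langle z,E^{-1}G_t(\bar z)\rangle_P\\&\le-c\big(|x-\bar x|^2+|u-\bar u|^2+|\Delta G|^2\big)+C|\bar z||\Delta G|-r|\lambda|+Cr(|x|+|u|)\\&\le-r|z|+C(R_0+r)^2.\end{aligned}$$

The last step is Young's inequality. Since $|z|\ge c|z|_P$, every solution has $\limsup|z|_P\le C(R_0+r)^2/r$. This bounds $u$ and $\lambda$ by (2), and then $x$ by (6).

So there is $R$, depending only on $r$, $R_0$ and structural constants, such that the ball of radius $R$ about the origin meets every $Z_t$ and eventually contains every solution.

**Part (a).** On this ball, (H2) makes $G_t$ Lipschitz in $t$ with constant $\sigma'=C(1+R+R_0)\sigma$. Apply Proposition 6 from a time after which the solution stays in the ball. It gives $\limsup|G_t(z(t))|\le C\sqrt{R\sigma'}$. The bound on $\operatorname{err}$ follows from (5).

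**Part (b).** Define

$$\mathcal T(v,d,b)=\operatorname*{argmin}_u\ \tfrac12|u-v|^2+\tfrac1L\,\hat g(\Pi u+d,b)$$

on the convex polyhedron of parameters for which this problem is feasible. As a proximal map, $\mathcal T$ is nonexpansive in $v$.

It is also globally Lipschitz, by the following standard argument (cf. [13]). With an epigraph variable, the problem is a convex quadratic program. For each active set, its KKT conditions are linear in all variables and parameters. So the graph of $\mathcal T$ is a finite union of polyhedra, and $\mathcal T$, being single valued, is affine on each piece. Any segment in the domain is covered by finitely many closed intervals, each lying in one piece. The largest Lipschitz constant of the pieces therefore works globally.

At any state $z$, the inclusion $\nu\in\partial g_t(p)$ and the optimality of $u^*$ give

$$u=\mathcal T\big(u+\Pi^\top\nu/L,\ p-\Pi u,\ b\big),\qquad u^*=\mathcal T\big(u^*-\nabla\Phi_t(u^*)/L,\ d_2,\ b\big).$$

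Since $y_i=\Pi_iu+d_i+C_iA^{-1}G_t^x(z)$,

$$|p-\Pi u-d_2|+|\Pi^\top\nu+\nabla\Phi_t(u)|\le C|G_t(z)|.$$

The map $I-\nabla\Phi_t/L$ is $(1-m/L)$-Lipschitz. Therefore

$$|u-u^*|\le(1-m/L)|u-u^*|+C_{\hat g}|G_t(z)|.$$

Also $x-x^*=A^{-1}G^x_t(z)-N(u-u^*)$. After enlarging $C_{\hat g}$, we get $\operatorname{err}\le C_{\hat g}|G_t(z)|$. Now apply (a).

**Part (c).** Under full row rank, (9) and Young's inequality give $\frac d{dt}|\dot z|_P^2\le-c|\dot z|_P^2+C\sigma'^2$ for large $t$. Hence $\limsup|G_t(z(t))|\le C\sigma'$. In this case (5) gives $|z-z^*|\le C|G_t(z)|$. ∎

## 8. Proof of Theorem 4

Choose unit vectors $n_0\in\ker\Pi^\top$ and $n_1\in\operatorname{range}\Pi$. They are orthogonal, and $a:=\Pi^\top n_1\ne0$. Take $w=0$ and $h_t=0$.

Both examples have $g_t(y)=\bar g(y+\delta(t)n_0)$ for a scalar signal $\delta$. Thus

$$\operatorname{prox}_{\mu g_t}(v)=v-(I-\operatorname{prox}_{\mu\bar g})(v+\delta(t)n_0).$$

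Since $I-\operatorname{prox}_{\mu\bar g}$ is nonexpansive, (H2) holds whenever $\delta$ is $\sigma$-Lipschitz.

**Part (a).** Let $f(u)=\frac m2|u|^2+\langle a,u\rangle$, and let $g_t$ be the indicator of

$$\{y:\ \langle n_1,y\rangle\ge|\langle n_0,y\rangle+\delta(t)|\},\qquad|\delta|\le1.$$

The constraint in (P) reads $\langle a,u\rangle\ge|\delta|$. Its primal–dual solutions are

$$u^*=\frac{|\delta|\,a}{|a|^2},\qquad \lambda^*=\Big(1+\frac{m|\delta|}{|a|^2}\Big)(s\,n_0-n_1),$$

where $s=\operatorname{sign}\delta$ if $\delta\ne0$, and $s\in[-1,1]$ is arbitrary if $\delta=0$. A shift $|\xi|\le1$ only replaces the bound $|\delta|$ by a number at most $3$. So (H1) holds with $r=1$ and a structural $R_0$.

Put $\mathcal I(t)=\int_0^t\delta$. As long as $|\mathcal I+\delta/\mu|\le1$, the closed loop has the exact solution

$$x=0,\qquad u=0,\qquad\lambda=-n_1+\mathcal I(t)\,n_0.\tag{15}$$

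To check this, take $p=-\delta n_0$ and $\nu=-n_1+(\mathcal I+\delta/\mu)n_0$. Then $y_2=0$, $\nu\in\partial g_t(p)$ and $p+\mu\nu=y_2+\mu\lambda$. These are therefore the values of $p$ and $\nu$ used by the controller, and $G_t(z)=(0,0,\delta n_0)$, as required.

Let $\sigma\le\min\{1,\mu^2\}$. Let $\delta$ consist of triangular pulses of alternating sign, with height $\sqrt\sigma/2$ and slopes $\pm\sigma$, separated by pauses of length $1/\sigma$. Each pulse has area $1/4$, so $|\mathcal I+\delta/\mu|\le3/4$ and (15) holds for all time. Moving $s$ linearly between $\pm1$ during the pauses gives a $C\sigma$-Lipschitz selection $z^*(t)$.

By Theorem 1 and (15), every solution has $x\to0$ and $u\to0$. At the pulse peaks,

$$|u_t^*|=\frac{\sqrt\sigma}{2|a|},\qquad\operatorname{dist}(0,\operatorname{dom}g_t)=\frac{|\delta|}{\sqrt2}=\sqrt{\sigma/8}.$$

This proves (a).

**The rate $1/t$.** In the same example take $\delta\equiv1/(2T)$ with $T\ge\max\{1,1/\mu\}$. Then (15) holds on $[0,T]$, $\operatorname{dist}(z(0),Z)\le C$, and $|G(z(T))|=1/(2T)$.

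**Part (b).** For $0<\theta\le1$, take

$$f(u)=\tfrac m2|u|^2,\qquad g_t(y)=|\langle\theta n_1+n_0,y\rangle+\delta(t)|.$$

Every subgradient of $g_t$ has the form $s(\theta n_1+n_0)$ with $|s|\le1$. So (H1) holds with $r=1$ and a structural $R_0$. By Theorem 3(a), every solution eventually satisfies $|G_t(z)|\le2\Gamma\sqrt\sigma$, with $\Gamma$ structural and independent of $\theta$. For small $\sigma$, set

$$\theta^2=\frac{m\sqrt\sigma}{2\pi\Gamma|a|^2},\qquad\delta_0=\frac{\theta^2|a|^2}m,\qquad\delta(t)=\delta_0\cos\frac{\sigma t}{\delta_0},\qquad t_i=\frac{i\pi\delta_0}\sigma.$$

At time $t_i$ the optimizer is $u^*=-(-1)^i\theta a/m$. It therefore moves by $2\theta|a|/m$ between $t_i$ and $t_{i+1}$.

Along a solution, $G^u_t=-mu-\theta\langle n_0,\nu\rangle a$ and $|\nu-\lambda|\le|G_t|/\mu$. Hence, for large $t$,

$$\big|u+\theta\langle n_0,\lambda\rangle a/m\big|\le C\sqrt\sigma.$$

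For large $i$ we also have

$$|\lambda(t_{i+1})-\lambda(t_i)|\le2\Gamma\sqrt\sigma\cdot\pi\delta_0/\sigma=1.$$

So $|u(t_{i+1})-u(t_i)|\le\theta|a|/m+C\sqrt\sigma$. At one of these two times,

$$|u-u^*|\ge\frac{\theta|a|}{2m}-C\sqrt\sigma\ge c\sigma^{1/4},$$

provided $\sigma$ is small. ∎

In (b) the shape of $g_t$ depends on $\sigma$ through $\theta$. The example therefore matches the uniform bound of Theorem 3(a) and is consistent with Theorem 3(b).

## 9. Remarks

**The question left open in [1].** The authors observed in practice that their linear matrix inequality has no solution with a positive decay rate unless $\Pi\Pi^\top\succ0$. This is always so. Feasibility would force a unique equilibrium for constant data, by [1, Corollary 1]. But for $f=\frac m2|u|^2$, $h=0$, $w=0$ and $g$ the indicator of $\{0\}$, every $(0,0,\lambda)$ with $\Pi^\top\lambda=0$ is an equilibrium. Theorem 4(a) shows more: when $\Pi\ne0$ is rank deficient, the bound $O(\sup|\dot z^*|)$ fails even for the physical variables $x$ and $u$.

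**Scope.** Strong convexity of $f_t$ and a bound on $\varepsilon$ are retained from [1]. The numerical constants in (1) are not optimized. The lower bounds concern the controller of [1], and do not rule out better orders for other controllers.
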